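\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dgcat}{\mathsf{dgcat}}
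\newcommand{\perf}{\mathrm{perf}}
\newcommand{\Mot}{\mathrm{Mot}}
\newcommand{\Mcr}{\mathrm{Mot}^{\mathrm{cr}}}
\newcommand{\Ucr}{U^{\mathrm{cr}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title{Six operations for noncommutative motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\bA^1$-homotopy noncommutative motives over a scheme do not glue along a closed subscheme and its open complement. We single out a full subcategory, the crystalline motives, in which gluing holds. We extend it to a formalism of six operations on all quasi-projective schemes over a noetherian ring of finite dimension. Over the base ring every motive is crystalline. Over a smooth scheme, so is the motive of every smooth and proper family of dg categories. We characterize crystalline motives by a universal property and compute their morphisms in terms of homotopy $K$-theory and $G$-theory. As an application, the new formalism contains that of $\KGL$-modules fully faithfully. The coefficients are integral and resolution of singularities is not used.
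\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be a noetherian commutative ring of finite Krull dimension and $S$ a quasi-projective $k$-scheme. An \emph{$S$-linear dg category} is a small idempotent complete stable $\infty$-category with an action of the category $\perf(S)$ of perfect complexes. It is a family of noncommutative spaces parametrized by $S$. Examples come from $S$-schemes, from sheaves of dg algebras, and from their semi-orthogonal decompositions. We write $\dgcat(S)$ for the $\infty$-category of these families.

A functor from $\dgcat(S)$ to a presentable stable $\infty$-category is an \emph{$\bA^1$-localizing invariant} if it preserves filtered colimits, turns short exact sequences into cofiber sequences, and inverts the functors $\cA\to\cA[t]$. Weibel's homotopy $K$-theory $KH$ is the basic example. There is a universal such invariant
$$U:\dgcat(S)\too\Mot(S)\,.$$
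It was constructed by Tabuada \cite{Ta} for $S=\Spec(k)$; see \cite{HSS,Ef} for the relative theory. The objects of $\Mot(S)$ are the \emph{$\bA^1$-homotopy noncommutative motives} over $S$.

Commutative motives over varying bases are governed by Grothendieck's six operations \cite{Ay,CD}. Their construction rests on the \emph{gluing} axiom: a motive is assembled from its restrictions to a closed subscheme and to the open complement. The problem of finding a noncommutative counterpart is discussed, for a variant of $\Mot(S)$, in Robalo's thesis \cite{Ro}. In applications one has so far replaced a family of dg categories by a commutative motivic spectrum, and used the six operations there \cite{BRTV}. The obvious candidate for a noncommutative formalism does not work.

\begin{example}[Failure of gluing]\label{ex:failure}
For a closed subset $Z\subset S$, let $\one_Z\in\Mot(S)$ be the motive of the category $\perf_Z(S)$ of complexes supported on $Z$. Let $k$ be a field, $i$ the inclusion of the origin in $\bA^1$, and $j$ the inclusion of its complement. Let $N$ be the fiber of the restriction map $\one_{\{0\}}\to i_*\one$. Clearly $j^*N=0$. Also $i^*N=0$, because $k\otimes^{\mathbf L}_{k[x]}k=k\oplus k[1]$ is contracted onto $k$ by a polynomial homotopy. However $N\neq0$. Otherwise $\Hom(j_*\one,\one_{\{0\}})\simeq\Hom(i^*j_*\one,\one)=0$, and the cofiber sequence $\one_{\{0\}}\to\one\to j_*\one$ would split. This would give a nontrivial idempotent in $KH_0(\bA^1)=\bbZ$. Related phenomena over $\mathbb{Q}[x]$ were found by Efimov \cite[\S12]{Ef}.
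\end{example}

We will identify the largest part of $\Mot(S)$ in which gluing holds, and build the six operations on it.

\section{Statement of results}
Unless stated otherwise, \emph{scheme} means quasi-projective $k$-scheme, and a \emph{smooth scheme} is smooth over $k$.

\begin{definition}\label{def:cr}
Let $S$ be a smooth scheme, $p_1,p_2:S\times S\to S$ the projections, and $\Delta$ the diagonal. A motive $M\in\Mot(S)$ is \emph{crystalline} if there exists an isomorphism $\one_\Delta\otimes p_1^*M\simeq\one_\Delta\otimes p_2^*M$.
\end{definition}

This is modeled on Grothendieck's stratifications \cite{Gr}. The isomorphism is not part of the data and no cocycle condition is imposed. For motives, being a crystal turns out to be a property.

\begin{theorem}\label{thm:main}
There is a contravariant functor $Z\mapsto\Mcr(Z)$, $f\mapsto f^\natural$, from schemes to presentably symmetric monoidal stable $\infty$-categories, with the following properties.
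\begin{itemize}
\item[(i)] If $S$ is smooth, $\Mcr(S)$ is the full subcategory of crystalline motives in $\Mot(S)$. It is closed under limits, colimits and tensor products. For maps of smooth schemes, $f^\natural$ is extension of scalars. In particular, $\Mcr(\Spec(k))=\Mot(\Spec(k))$.
\item[(ii)] If $f$ is smooth, $f^\natural$ has a colimit preserving right adjoint $f_*$. If $f$ is proper, $f^\natural$ has a left adjoint $f_\natural$. Both adjoints satisfy base change and the projection formula.
\item[(iii)] \emph{(Gluing.)} Let $i$ be a closed immersion with open complement $j$. Then $i_\natural$ and $j_*$ are fully faithful, $j^\natural i_\natural=0$, and there is a cofiber sequence
$$i_\natural i^\natural M\too M\too j_*j^\natural M\,.$$
\item[(iv)] Let $p:\bA^1_Z\to Z$ be the projection and $s$ the zero section. Then the unit $\id\to p_*p^\natural$ is invertible, and $p_*s_\natural\simeq\id$.
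\end{itemize}
\end{theorem}

The functor $f^\natural$ behaves like the exceptional inverse image of $D$-modules. In particular, (iii) contains an analogue of Kashiwara's lemma: the category of crystalline motives supported on $Z\subset S$ depends only on $Z$.

Noncommutative motives are covariant in categories, hence contravariant in spaces. To obtain the usual variance, set $\bH(Z):=\mathrm{Ind}(\Mcr(Z)^\op)$. We form this ind-completion in a larger universe, so that $\Mcr(Z)^\op$ is its subcategory of compact objects.

\begin{corollary}[Six operations]\label{cor:six}
The categories $\bH(Z)$ form a closed symmetric monoidal stable homotopy $2$-functor in the sense of Voevodsky and Ayoub \cite{Ay}. They therefore carry adjunctions $(f^*,f_*)$, $(f_!,f^!)$ and $(\otimes,\underline{\Hom})$ satisfying base change, the projection formula, localization and relative purity, with $f_!\simeq f_*$ for proper $f$. The operations $f^*$, $f_!$ and $\otimes$ preserve $\Mcr(-)^\op$.
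\end{corollary}

An $S$-linear dg category $\cA$ is \emph{smooth and proper} if it is dualizable in $\dgcat(S)$. Its dual is then $\cA^\op$.

\begin{theorem}\label{thm:GM}
Let $S$ be a smooth scheme. The motive of every smooth and proper $S$-linear dg category is crystalline.
\end{theorem}

This is a motivic form of the Gauss--Manin connection, valid in any characteristic. It shows that the whole localizing subcategory generated by smooth and proper families lies inside the formalism.

An arbitrary $\cA\in\dgcat(S)$ enters the formalism as follows. Regard the category $\cA\otimes_S\perf_\Delta(S\times S)$, formed using $p_1$, as $S$-linear through $p_2$. Write $\Ucr(\cA)$ for its motive. To characterize $\Ucr$, consider a smooth map $r:T\to Y$ of smooth schemes, a section $\sigma$ of $r$, a map $h:T\to S$, and $\cB\in\dgcat(Y)$. Direct image along $\sigma$ gives a $T$-linear functor
\begin{equation}\label{eq:devissage}
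\sigma_*\otimes\id:\cB\too\perf_{\sigma(Y)}(T)\otimes_Y\cB\,,
\end{equation}
which we regard as $S$-linear through $h$. An invariant on $\dgcat(S)$ \emph{satisfies d\'evissage} if it inverts all the functors \eqref{eq:devissage}.

\begin{theorem}\label{thm:universal}
\begin{itemize}
\item[(i)] For $S$ smooth, $\Ucr$ takes values in $\Mcr(S)$ and is the universal $\bA^1$-localizing invariant satisfying d\'evissage. That is, for every presentable stable $\cD$, composition with $\Ucr$ identifies colimit preserving functors $\Mcr(S)\to\cD$ with such invariants.
\item[(ii)] Let $\cN(S)\subset\Mot(S)$, for $S$ smooth, be full subcategories stable under inverse images and under the functors $\one_Z\otimes-$. Suppose that, for each closed immersion $i:Y\to S$ of smooth schemes, $i^*$ is fully faithful on the objects of $\cN(S)$ supported on $Y$. Then $\cN(S)\subset\Mcr(S)$. The system $\Mcr$ itself has these properties.
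\end{itemize}
\end{theorem}

Thus Definition~\ref{def:cr} is forced both by d\'evissage and by Kashiwara's lemma. We next compute spectra of morphisms.

\begin{theorem}\label{thm:hom}
\begin{itemize}
\item[(i)] Let $i:Z\to S$ be a closed immersion into a smooth scheme, and let $\cA,\cB\in\dgcat(S)$ be smooth and proper. Then
$$\Hom_{\Mcr(Z)}(i^\natural U(\cA),i^\natural U(\cB))\simeq KH\big((\cA^\op\otimes_S\cB)|_Z\big)\,.$$
In particular, $\End_{\Mcr(Z)}(\one)\simeq KH(Z)$ for every scheme $Z$. This is an equivalence of commutative ring spectra, natural in $Z$.
\item[(ii)] Let $f:X\to S$ be a smooth map of smooth schemes and $\cA\in\dgcat(S)$. Then $\Hom(\one,f^\natural\Ucr(\cA))\simeq KH(\cA|_X)$.
\item[(iii)] Suppose that $k$ is regular. Let $f:X\to Z$ and $g:Y\to Z$ be proper, with $X$ smooth. Then $\Hom(f_\natural\one,g_\natural\one)\simeq G(X\times_ZY)$.
\end{itemize}
\end{theorem}

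\section{Applications}
Let $\SH(Z)$ be the stable motivic homotopy category and $\KGL_Z\in\SH(Z)$ the ring spectrum representing $KH$.

\begin{theorem}\label{thm:KGL}
For every scheme $Z$ there is a fully faithful, symmetric monoidal, colimit preserving functor
$$\mathrm{Mod}_{\KGL_Z}(\SH(Z))\too\bH(Z)\,.$$
It sends compact objects to $\Mcr(Z)^\op$, and it commutes with $f^*$ and $f_!$.
\end{theorem}

Comparisons of this kind over a field are due to Robalo \cite{Ro2}, Tabuada \cite{Ta2} and Tan \cite{Tan}. They use resolution of singularities or invert the characteristic. Here $Z$ may be singular and of mixed characteristic.

The second application concerns families of dg categories directly.

\begin{theorem}\label{thm:families}
Let $S$ be a smooth scheme.
\begin{itemize}
\item[(i)] Let $Y\subset S$ be a smooth closed subscheme and let $\cA\in\dgcat(S)$ have crystalline motive. Every $\bA^1$-localizing invariant $E$ of $k$-linear dg categories gives a cofiber sequence $E(\cA|_Y)\to E(\cA)\to E(\cA|_{S\setminus Y})$.
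\item[(ii)] Let $k$ be a perfect field. A crystalline motive over $S$ is zero if its restriction to every residue field of $S$ is zero.
\item[(iii)] Let $k$ be a perfect field and $S$ connected. A morphism between the motives of two smooth and proper $S$-linear dg categories is invertible if it is invertible over the function field of $S$.
\end{itemize}
\end{theorem}

For $\cA=\perf(S)$ over a field, item (i) is the Gysin triangle of Tabuada and Van den Bergh \cite{TV}. By Example~\ref{ex:failure}, item (ii) fails for general motives.

\begin{remark}
The operations $f_*$, $f^!$ and $\underline{\Hom}$ of Corollary~\ref{cor:six} a priori send a crystalline motive to a pro-object of crystalline motives. We do not prove that these pro-objects are constant. Nor do we decide whether the image of Theorem~\ref{thm:KGL} generates $\Mcr(Z)$.
\end{remark}

\subsection*{Notations}
We work with $\infty$-categories, and $\Hom$ denotes a mapping spectrum. Tensor products of rings and modules are derived. We write $\otimes_S$ for the tensor product over $\perf(S)$, and $\cA|_X:=\cA\otimes_S\perf(X)$. Short exact sequences of dg categories are Verdier sequences up to idempotent completion.

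\section{Motives over a base}\label{sec:base}
\subsection{Functoriality}
The category $\Mot(S)$ is defined for any quasi-compact quasi-separated scheme. We use the following facts; see \cite{Ta}, \cite[\S5]{HSS} and \cite[\S\S5,8]{Ef}. The assignment $S\mapsto\Mot(S)$ is a contravariant functor to presentably symmetric monoidal stable $\infty$-categories. The functor $U$ is symmetric monoidal, commutes with extension of scalars $f^*$, and its image generates $\Mot(S)$ as a localizing subcategory. The unit is compact, and
\begin{equation}\label{eq:corep}
\Hom(\one,U(\cA))\simeq KH(\cA)\,,
\end{equation}
compatibly with products and inverse images.

Suppose that a functor $\dgcat(T)\to\dgcat(S)$ preserves filtered colimits and short exact sequences, and commutes with $\cA\mapsto\cA[t]$. By the universal property it induces a colimit preserving functor on motives. Natural transformations between such functors descend as well.

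In particular, restriction of scalars along $f:T\to S$ induces a colimit preserving right adjoint $f_*$ of $f^*$. It satisfies the projection formula. It also satisfies base change for Tor-independent squares, since in that case $\perf(T)\otimes_S\perf(S')\simeq\perf(T\times_SS')$ by \cite[Theorem~1.2]{BFN}.

\subsection{Supports}
Let $Z\subset S$ be closed, with open complement $j$. The localization theorem of Thomason and Trobaugh \cite{TT} gives a cofiber sequence
\begin{equation}\label{eq:support}
\one_Z\otimes M\too M\too j_*j^*M\,.
\end{equation}
It follows that $f^*\one_Z\simeq\one_{f^{-1}(Z)}$ and $\one_Z\otimes\one_{Z'}\simeq\one_{Z\cap Z'}$. Taking $Z\cap Z'=\emptyset$, we see that every motive is the pullback of its Mayer--Vietoris diagram for a cover by two open sets. In particular, a motive which is Zariski locally zero is zero. We say that $M$ is \emph{supported on $Z$} if $j^*M=0$.

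A \emph{pair} $\bS=(S,Z)$ consists of a smooth scheme $S$ and a closed subscheme $Z$. A map of pairs $f:\bT=(T,W)\to\bS$ is a map $T\to S$ which restricts to a map $W\to Z$. We call it \emph{smooth} if $T\to S$ is smooth.

Let $\Mot(\bS)\subset\Mot(S)$ consist of the motives supported on $Z$. The functor $\one_Z\otimes-$ identifies it with the quotient of $\Mot(S)$ by the tensor ideal $\{M\mid\one_Z\otimes M=0\}$. Maps of pairs respect these ideals. Hence $\bS\mapsto\Mot(\bS)$ is again a contravariant functor to presentably symmetric monoidal stable $\infty$-categories. The unit of $\Mot(\bS)$ is $\one_Z$, and the inverse image is
$$f^\natural M:=\one_W\otimes f^*M\,.$$

The functor $f_*$ sends $\Mot(\bT)$ to $\Mot(\bS)$. Let $g:(S',Z')\to\bS$ be a second map, and suppose that $f$ or $g$ is smooth. Then $(T\times_SS',W\times_ZZ')$ is a pair; let $f',g'$ be the base changes of $f,g$. The formulas above give
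\begin{equation}\label{eq:bc}
g^\natural f_*\simeq f'_*g'^\natural\,,\qquad f_*(N\otimes f^\natural M)\simeq f_*N\otimes M\,.
\end{equation}

\subsection{Expansions}
An \emph{expansion} is a smooth map of pairs $(T,W)\to(S,Z)$ such that $W\to Z$ is an isomorphism. The construction rests on the next result. Note that $f_*$ appears in it as a \emph{left} adjoint.

\begin{proposition}\label{prop:key}
Let $f:\bT\to\bS$ be a smooth map of pairs with $W\to Z$ proper.
\begin{itemize}
\item[(i)] The functor $f_*:\Mot(\bT)\to\Mot(\bS)$ is left adjoint to $f^\natural$.
\item[(ii)] If $f$ is an expansion, the counit $f_*f^\natural\to\id$ is invertible. Hence $f^\natural$ is fully faithful.
\end{itemize}
\end{proposition}
\begin{proof}
(i) We construct the unit and counit on dg categories. Let $\cA\in\dgcat(T)$ and $\cB\in\dgcat(S)$ be supported on $W$ and $Z$, respectively. Then
$$f_*f^\natural\cB=\perf_W(T)\otimes_S\cB\,,\qquad f^\natural f_*\cA=\perf_{W\times_SW}(T\times_ST)\otimes_T\cA\,.$$
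In the second formula the tensor product uses the projection $q_2:T\times_ST\to T$, and the $T$-linear structure uses $q_1$.

The direct image of an object of $\perf_W(T)$ has coherent cohomology, since $W$ is proper over $S$. It has finite Tor-dimension, since $f$ is flat. So direct image is an $S$-linear functor $\perf_W(T)\to\perf_Z(S)$. Tensoring it with $\cB$ defines the counit.

The diagonal $\delta:T\to T\times_ST$ is a regular closed immersion. So direct image along $\delta$ is a $(T\times_ST)$-linear functor $\perf_W(T)\to\perf_{W\times_SW}(T\times_ST)$. Tensoring it with $\cA$ defines the unit.

By flat base change, the two composites in the triangle identities are induced by $q_{2*}\delta_*$ and $q_{1*}\delta_*$. Both are the identity. All these functors and transformations descend to motives.

(ii) The counit at $M$ is the tensor product of $M$ with the map $f_*\one_W\to\one_Z$. We may check that this map is invertible Zariski locally on $S$.

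The subscheme $W$ is a section of the smooth $Z$-scheme $T\times_SZ$. Near a given point of $W$, it is cut out in $T\times_SZ$ by functions $x_1,\dots,x_n$ whose differentials form a basis of the relative cotangent sheaf. Lift these functions to $T$. On an open neighborhood $T'$ of the point they define an \'etale map $e:T'\to\bA^n_S$ with $e^{-1}(Z\times0)=W\cap T'$. After shrinking $S$ we may assume that $W\subset T'$.

By excision \cite[Theorem~2.6.3]{TT}, direct images give equivalences
$$\perf_W(T)\xleftarrow{\ \sim\ }\perf_W(T')\xrightarrow{\ \sim\ }\perf_{Z\times0}(\bA^n_S)\simeq\perf_Z(S)\otimes_k\perf_{\{0\}}(\bA^1)^{\otimes n}\,.$$
It remains to show that taking global sections gives an isomorphism $U(\perf_{\{0\}}(\bA^1))\to\one$ in $\Mot(\Spec(k))$. Its source is the fiber of $U(\bP^1)\to U(\bP^1\setminus\{0\})$. By the projective line formula, $U(\bP^1)\simeq\one\oplus\one$, with summands given by $\cO$ and the skyscraper sheaf $\cO_0$. The first summand maps isomorphically to $U(\bP^1\setminus\{0\})$, by $\bA^1$-invariance. Hence $\cO_0$ defines an isomorphism $\one\to U(\perf_{\{0\}}(\bA^1))$. Taking global sections is a left inverse of it.
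\end{proof}

\section{Crystalline motives}\label{sec:cr}
For a pair $\bS=(S,Z)$, embed $Z$ diagonally in $S\times S$. The projections $p_1,p_2:(S\times S,Z)\to\bS$ are expansions, with common section $\Delta$. Let $\Mcr(\bS)\subset\Mot(\bS)$ consist of the $M$ such that $p_1^\natural M\simeq p_2^\natural M$. These are exactly the crystalline motives over $S$ which are supported on $Z$.

Suppose that two maps of pairs $u,v:(T,W)\to\bS$ agree on $W$. They define a map to $(S\times S,Z)$, and therefore
\begin{equation}\label{eq:agree}
u^\natural M\simeq v^\natural M\qquad\text{for all }M\in\Mcr(\bS)\,.
\end{equation}

\begin{lemma}\label{lem:source}
Let $\bT=(T,W)$ and $\bS=(S,Z)$ be pairs, and $W\to Z$ a map of schemes. Embed $W$ in $T\times S$ by its graph, and let $a:(T\times S,W)\to\bT$ and $b:(T\times S,W)\to\bS$ be the projections. Then $b_*a^\natural N$ is crystalline for every $N\in\Mot(\bT)$.
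\end{lemma}
\begin{proof}
By \eqref{eq:bc}, both $p_1^\natural b_*a^\natural N$ and $p_2^\natural b_*a^\natural N$ are obtained by pulling $N$ back to $(T\times S\times S,W)$ and pushing it forward to $(S\times S,Z)$.
\end{proof}

\begin{proposition}\label{prop:cr}
Let $f:\bT=(T,W)\to\bS=(S,Z)$ be a map of pairs.
\begin{itemize}
\item[(i)] The subcategory $\Mcr(\bS)$ contains the unit and is closed under shifts, colimits and tensor products. The functor $f^\natural$ preserves crystalline motives.
\item[(ii)] The functor $L:=p_{2*}p_1^\natural$ is left adjoint to the inclusion $\Mcr(\bS)\subset\Mot(\bS)$. Hence $\Mcr(\bS)$ is presentable and closed under limits.
\item[(iii)] If $f$ is smooth, $f_*$ preserves crystalline motives.
\item[(iv)] If $W\to Z$ is an isomorphism, $f^\natural:\Mcr(\bS)\to\Mcr(\bT)$ is an equivalence.
\end{itemize}
\end{proposition}
\begin{proof}
(i) If $p_1^\natural M\simeq p_2^\natural M'$, then applying $\Delta^\natural$ gives $M\simeq M'$. So $M$ is crystalline if and only if $p_1^\natural M$ lies in the essential image of $p_2^\natural$. By Proposition~\ref{prop:key}(ii), this image is closed under shifts and colimits. The claims about the unit and tensor products hold because $p_1^\natural$ and $p_2^\natural$ are symmetric monoidal. The last claim is \eqref{eq:agree} applied to $fp_1$ and $fp_2$.

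(ii) The motive $LM$ is crystalline by Lemma~\ref{lem:source}. For $N\in\Mcr(\bS)$ we have natural maps
$$\Hom(LM,N)\simeq\Hom(p_1^\natural M,p_2^\natural N)\xrightarrow{\ \Delta^\natural\ }\Hom(M,N)\,.$$
Since $p_1^\natural$ is fully faithful and $\Delta^\natural p_1^\natural\simeq\id$, the functor $\Delta^\natural$ is fully faithful on the essential image of $p_1^\natural$. This image contains $p_2^\natural N$, so the second map is invertible.

(iii) Let $N\in\Mcr(\bT)$, and let $p_1,p_2$ now be the projections of $(T\times T,W)$. Then $N\simeq p_{2*}p_2^\natural N\simeq p_{2*}p_1^\natural N$. The map $e:=\id\times f:(T\times T,W)\to(T\times S,W)$ is an expansion. With the notation of Lemma~\ref{lem:source} we have $fp_2=be$ and $p_1=ae$. Hence
$$f_*N\simeq b_*e_*e^\natural a^\natural N\simeq b_*a^\natural N\,,$$
which is crystalline.

(iv) Suppose first that $f$ is an expansion, so that $f^\natural$ is fully faithful. The projections $q_1,q_2:(T\times_ST,W)\to\bT$ are expansions which agree on $W$. For $N\in\Mcr(\bT)$, formulas \eqref{eq:bc} and \eqref{eq:agree} give
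$$f^\natural f_*N\simeq q_{2*}q_1^\natural N\simeq q_{2*}q_2^\natural N\simeq N\,.$$
As $f_*N$ is crystalline by (iii), $f^\natural$ is essentially surjective. In general, factor $f$ through its graph as $\bT\to(T\times S,W)\to\bS$. The first map is a section of the expansion $a$, and the second is the expansion $b$. Both therefore induce equivalences.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:six}}\label{sec:main}
\subsection{Construction}
As for $D$-modules (compare \cite{GR}), we treat singular schemes by embedding them in smooth ones. To make this functorial, define $Z\mapsto\Mcr(Z)$ as the left Kan extension of $\bS\mapsto\Mcr(\bS)$ along the forgetful functor $(S,Z)\mapsto Z$ on opposite categories. Thus
$$\Mcr(Z):=\colim_{\bT\in I_Z^\op}\Mcr(\bT)\,,$$
where $I_Z$ is the category of pairs $\bT=(T,W)$ equipped with a map $Z\to W$. The colimit is taken in presentably symmetric monoidal stable $\infty$-categories.

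\begin{lemma}
For every pair $\bS=(S,Z)$, the functor $\Mcr(\bS)\to\Mcr(Z)$ is an equivalence.
\end{lemma}
\begin{proof}
Let $J_Z\subset I_Z$ be the full subcategory on which $Z\to W$ is an isomorphism. Fix $\bT\in I_Z$. For an object $(S',Z)\to\bT$ of $J_Z/\bT$ there are natural maps over $\bT$
$$(S',Z)\longleftarrow(S'\times S,Z)\too(T\times S,Z)\,.$$
They connect the identity functor of $J_Z/\bT$ to a constant functor. So $J_Z/\bT$ is weakly contractible, and $J_Z^\op\subset I_Z^\op$ is cofinal. Taking for $\bT$ the final pair shows that $J_Z$ is weakly contractible as well. By Proposition~\ref{prop:cr}(iv), all transition functors over $J_Z^\op$ are equivalences. The claim follows.
\end{proof}

Every scheme $Z$ occurs in a pair $(S,Z)$. Every map $X\to Z$ then lifts to a smooth map of pairs $(T\times S,X)\to(S,Z)$, where $(T,X)$ is any pair. We may therefore compute with pairs.

\subsection{Verification of the properties}
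Item (i) follows from Proposition~\ref{prop:cr}(i)--(ii), applied to the pair $(S,S)$.

For item (iii), let $Y\subset Z\subset S$ be closed subschemes. The maps $i$ and $j$ lift to the smooth maps of pairs
$$(S,Y)\too(S,Z)\longleftarrow(S\setminus Y,Z\setminus Y)\,.$$
Here $i^\natural=\one_Y\otimes-$, whose left adjoint is the inclusion of the motives supported on $Y$. Also $j^\natural=j^*$, whose right adjoint $j_*$ is fully faithful. Both adjoints preserve crystalline motives by Proposition~\ref{prop:cr}(iii). The required cofiber sequence is \eqref{eq:support}.

For item (ii), first let $f:X\to Z$ be proper. Lift it to a smooth map of pairs. By Propositions~\ref{prop:key}(i) and \ref{prop:cr}(iii), restriction of scalars gives the left adjoint $f_\natural$. Direct image of complexes commutes with Tor-independent base change, so the isomorphisms \eqref{eq:bc} are compatible with the counits. They are therefore the canonical base change and projection maps.

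Now let $f:X\to Z$ be smooth, and fix a pair $(S,Z)$. Call $f$ \emph{liftable} if $X=T\times_SZ$ for some smooth $T\to S$. In that case $f^\natural$ is extension of scalars along $T\to S$. Its right adjoint is restriction of scalars, which preserves crystalline motives and colimits. Base change and the projection formula are again \eqref{eq:bc}.

Open subschemes of liftable $Z$-schemes are liftable, and so are open immersions. Every smooth $Z$-scheme has a finite cover by liftable open subschemes \cite[Proposition~18.1.1]{EGA}. In general the right adjoint $f_*$ exists by presentability. If $X=X_1\cup X_2$, with inclusions $j_1$, $j_2$ and $j_{12}:X_1\cap X_2\to X$, then Mayer--Vietoris gives
$$f_*\simeq(fj_1)_*j_1^\natural\times_{(fj_{12})_*j_{12}^\natural}(fj_2)_*j_2^\natural\,.$$
This decomposition is compatible with the base change and projection maps. So the claims about $f_*$ follow by induction on the number of liftable open subschemes.

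For item (iv), we have $p_*p^\natural M\simeq M\otimes U(\bA^1_S)\simeq M$. The equivalence $\Mcr(S,Z)\simeq\Mcr(\bA^1_S,Z\times0)$ is inverse image along the expansion $e:(\bA^1_S,Z\times0)\to(S,Z)$. Hence $p_*s_\natural\simeq e_*e^\natural\simeq\id$. This proves Theorem~\ref{thm:main}.

\subsection{The six operations}
Let $f^*$ be the functor on $\bH$ induced by $f^\natural$. It is symmetric monoidal and has a right adjoint, and the monoidal structures are closed. Passing to opposite categories exchanges left and right adjoints. So Theorem~\ref{thm:main} says the following about $\bH$.
\begin{itemize}
\item $\bH(\emptyset)=0$.
\item For smooth $f$, the functor $f^*$ has a left adjoint $f_\sharp$ satisfying base change and the projection formula.
\item For a closed immersion $i$ with complement $j$, the functors $i_*$ and $j_\sharp$ are fully faithful, and $j_\sharp j^*\to\id\to i_*i^*$ is a cofiber sequence.
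\item $p_\sharp p^*\simeq\id$, and $p_\sharp s_*$ is an equivalence.
\end{itemize}
These are the axioms of \cite[Definitions~1.4.1 and 2.3.1]{Ay}. The six operations are then provided by \cite[Scholie~1.4.2 and \S2.3]{Ay}. Finally, factor a map $f$ as an open immersion $j$ followed by a projective map $g$. Then $f_!\simeq g_*j_\sharp$ is induced by the functor $g_\natural j_*$ of Theorem~\ref{thm:main}, so it preserves $\Mcr(-)^\op$. This proves Corollary~\ref{cor:six}.

\section{Proof of Theorem~\ref{thm:universal}}\label{sec:universal}
(i) By definition $\Ucr=L\circ U$, where $L$ is the localization of Proposition~\ref{prop:cr}(ii). It suffices to show that a colimit preserving functor $E:\Mot(S)\to\cD$ factors through $L$ if and only if it inverts the motives of the functors \eqref{eq:devissage}.

Embed $Y$ in $Y\times S$ by $(\id,h\sigma)$, and in $T\times S$ by $(\sigma,h\sigma)$. By \eqref{eq:bc}, $L$ takes the motive of \eqref{eq:devissage} to the motive of
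$$(\sigma\times\id)_*\otimes\id:\ \perf_Y(Y\times S)\otimes_Y\cB\too\perf_Y(T\times S)\otimes_Y\cB\,,$$
with $S$ acting through the second factors. This functor is $(Y\times S)$-linear. It is a section of the counit for the expansion $r\times\id:(T\times S,Y)\to(Y\times S,Y)$. By Proposition~\ref{prop:key}(ii) it is invertible in $\Mot(Y\times S)$, hence in $\Mot(S)$. So $L$ inverts \eqref{eq:devissage}.

Conversely, take $T=S\times S$, $Y=S$, $r=p_1$, $\sigma=\Delta$ and $h=p_2$. The functors \eqref{eq:devissage} then induce a natural transformation $\id\to L$ of colimit preserving functors. If $E$ inverts it on the motives $U(\cB)$, then $E\simeq E\circ L$.

(ii) Let $M\in\cN(S)$. The objects $p_1^\natural M$ and $p_2^\natural M$ lie in $\cN(S\times S)$ and are supported on the diagonal. Both restrict to $M$ there, so they are isomorphic. The system $\Mcr$ has the stated properties by Proposition~\ref{prop:cr}(i), (iii) and (iv). This proves Theorem~\ref{thm:universal}.

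We record two further properties of $L$.

\begin{lemma}\label{lem:L}
Let $a:S\to\Spec(k)$ be a smooth scheme and $M\in\Mcr(S)$.
\begin{itemize}
\item[(i)] There is an isomorphism $a_*(LN\otimes M)\simeq a_*(N\otimes M)$, natural in $N\in\Mot(S)$.
\item[(ii)] Let $i:Y\to S$ be a closed immersion with $Y$ smooth. The map $i_*\one\to\one_Y$ given by direct image of complexes induces an isomorphism $a_*(i_*\one\otimes M)\to a_*(\one_Y\otimes M)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Since $M$ is crystalline and $ap_1=ap_2$, we have
$$a_*(LN\otimes M)\simeq a_*p_{2*}(p_1^\natural N\otimes p_2^\natural M)\simeq a_*p_{1*}p_1^\natural(N\otimes M)\simeq a_*(N\otimes M)\,.$$

(ii) By (i), it suffices to show that $L$ inverts $i_*\one\to\one_Y$. Its image under $L$ is the motive of the direct image functor $\perf_Y(Y\times S)\to\perf_Y(S\times S)$. The second projections make both $(Y\times S,Y)$ and $(S\times S,Y)$ into expansions of $(S,Y)$. Our functor commutes with their counits, which are invertible.
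\end{proof}

\section{Smooth and proper coefficients}\label{sec:proper}
Theorem~\ref{thm:GM} requires us to extend a morphism of motives from the diagonal to its formal neighborhood. We first treat nilpotent thickenings and then pass to the limit.

\subsection{Infinite products}
Let $R$ be a commutative ring and $(B_n)$ a sequence of connective associative $R$-algebras. Recall that $\perf(B_n)$ has a bounded weight structure whose heart consists of the finitely generated projective modules. Having weights $\geq c$ means being $c$-connective, and having weights $\leq c$ means having Tor-amplitude $\leq c$; see \cite[\S7.2.4]{HA}.

Put $\cP:=\prod_n\perf(B_n)$. Let $\cP^+$, respectively $\cP^-$, consist of the sequences whose weights are bounded below, respectively above, uniformly in $n$. Put $\cP^b:=\cP^+\cap\cP^-$. This is the thick subcategory generated by the sequences of finitely generated free modules. For comparisons of the following kind, see also \cite{Co}.

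\begin{lemma}\label{lem:swindle}
Every localizing invariant of $R$-linear dg categories inverts the inclusion $\cP^b\subset\cP$.
\end{lemma}
\begin{proof}
Let $\cQ$ be the product of the categories of almost perfect $B_n$-modules, and $\cQ^+$ its subcategory of uniformly bounded below sequences. For $X\in\cQ$ and $c\in\bbZ$ there is a cofiber sequence $X'\to X\to X''$ in which every $X'_n$ is perfect of weights $<c$ and every $X''_n$ is $c$-connective. If $X\in\cP^-$, then $X''\in\cP^b$. Any map from $X'$ to a $c$-connective sequence is null. Hence every map from an object of $\cP^-$ to an object of $\cQ^+$ factors through $\cP^b$. By \cite[Proposition~10.2.6]{KS}, the functors
$$\cP^-/\cP^b\too\cQ/\cQ^+\,,\qquad\cP^+/\cP^b\too\cP/\cP^-$$
are fully faithful. The cofiber sequences above show that they are essentially surjective.

The $R$-linear endofunctor $\Theta(X):=\bigoplus_{j\geq0}\Sigma^{2j}X$ of $\cQ$ preserves $\cQ^+$ and satisfies $\Theta\simeq\id\oplus\Sigma^2\Theta$. By additivity, every localizing invariant vanishes on $\cQ/\cQ^+$, hence on $\cP^-/\cP^b$. Duality of modules identifies $\cP^+/\cP^b$ with the opposite of the category $\cP^-/\cP^b$ formed from the algebras $B_n^\op$. So $\cP/\cP^-$ has an $R$-linear endofunctor $\Theta'\simeq\id\oplus\Sigma^{-2}\Theta'$, and localizing invariants vanish on it too.
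\end{proof}

\subsection{Nilpotent thickenings}
\begin{lemma}\label{lem:nil}
Let $\cA$ be a smooth and proper $R$-linear dg category. For a connective $R$-algebra $B$, put $F(B):=KH(\cA\otimes_R\perf(B))$. Then $F$ inverts every map which is surjective on $\pi_0$ with nilpotent kernel.
\end{lemma}
\begin{proof}
Let $K$ denote nonconnective $K$-theory. Write $\Psi_m(B)$ for the fiber of
$$K(\cA\otimes_R\perf(B))\too K(\cA\otimes_R\perf(\tau_{\leq m}B))\,,$$
and $\Phi_m(B)$ for the fiber of $F(B)\to F(\tau_{\leq m}B)$.

\emph{Step 1: there is an $m\geq0$ such that $\pi_0\Psi_m(B)=0$ for all $B$.} Otherwise choose, for each $n$, an algebra $B_n$ with $\pi_0\Psi_n(B_n)\neq0$. Then
\begin{equation}\label{eq:germs}
\colim_N\prod_{n\geq N}\pi_0\Psi_n(B_n)\neq0\,.
\end{equation}
The functor $\cA\otimes_R-$ preserves products, because $\cA$ is dualizable. So does $K$, by Kasprowski and Winges \cite[Theorem~1.3]{KW}. By Lemma~\ref{lem:swindle}, the group \eqref{eq:germs} is therefore $\pi_0$ of the fiber of the map induced on $K(\cA\otimes_R-)$ by
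$$\colim_N\cP^b\big((B_n)_{n\geq N}\big)\too\colim_N\cP^b\big((\tau_{\leq n}B_n)_{n\geq N}\big)\,.$$
Both sides are generated by the sequences of finitely generated free modules. The functor is fully faithful on these, since $\pi_dB_n\simeq\pi_d\tau_{\leq n}B_n$ for $n\geq d$. It is thus an equivalence, which contradicts \eqref{eq:germs}.

\emph{Step 2: for this $m$, we have $\Phi_m=0$.} Note that truncation commutes with tensoring by a flat $\bbZ$-algebra. By Bass's fundamental theorem, $\pi_{d-1}\Psi_m(B)$ is a summand of $\pi_d\Psi_m(B[t^{\pm1}])$. So $\Psi_m(B)$ is $1$-connective for all $B$. The spectrum $\Phi_m(B)$ is a geometric realization of values of $\Psi_m$ on polynomial algebras over $B$. Hence it is $1$-connective too.

Now let $O:=\{g\in\bbZ[t]\mid g(0)=g(1)\}$. In $\Mot(\Spec(\bbZ))$ there is a map
$$U(O)\too U(\bbZ[t])\times_{U(\bbZ\times\bbZ)}U(\bbZ)\simeq\one\oplus\Sigma^{-1}\one\,.$$
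By excision for $KH$ \cite{We}, it becomes invertible after applying $\Hom(\one,-)$. It therefore has a section, and $\Sigma^{-1}\one$ is a summand of $U(O)$. Consequently $\pi_d\Phi_m(B)$ is a summand of $\pi_{d-1}\Phi_m(B\otimes_\bbZ O)$. Induction on $d$ gives $\Phi_m=0$.

\emph{Step 3: if $\Phi_m=0$, then $F$ inverts every square-zero extension $B\to B'$ by an $m$-connective bimodule $I$.} Here we follow Land and Tamme. Write $B=B'\times_{B'\oplus\Sigma I}B'$. By \cite[Main Theorem and Remark~1.18]{LT}, there is an $R$-algebra $C$ such that $F(B)\simeq F(B')\times_{F(C)}F(B')$. Its underlying spectrum is $B'\otimes_BB'$, and the two algebra maps $B'\to C$ are the canonical ones on underlying spectra. These maps of spectra are split injective with $(m+1)$-connective cofiber. So they are invertible after applying $\tau_{\leq m}$, hence after applying $F$. Thus $F(B)\simeq F(B')$.

\emph{Step 4.} For $m\geq1$, the map $\tau_{\leq m}B\to\tau_{\leq m-1}B$ is a square-zero extension by an $m$-connective bimodule \cite[Corollary~7.4.1.28]{HA}. So $\Phi_m=0$ implies $\Phi_{m-1}=0$, and we conclude that $\Phi_0=0$. This reduces the lemma to nilpotent extensions of discrete algebras. These are composites of square-zero extensions, to which Step~3 applies with $m=0$.
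\end{proof}

\subsection{Formal neighborhoods}
The next proof uses Efimov's method of trace-class functors \cite{Ef}.

\begin{proposition}\label{prop:formal}
Let $(S,Z)$ be a pair and $i:Z\to S$ the inclusion. If $\cA,\cB\in\dgcat(S)$ are smooth and proper, then $i^*$ induces an equivalence
$$\Hom_{\Mot(S)}\big(\one_Z\otimes U(\cA),\one_Z\otimes U(\cB)\big)\xrightarrow{\ \sim\ }\Hom_{\Mot(Z)}\big(U(\cA|_Z),U(\cB|_Z)\big)\,.$$
\end{proposition}
\begin{proof}
Put $M:=U(\cA^\op\otimes_S\cB)$, and let $N$ be the fiber of $M\to M\otimes i_*\one$. By \eqref{eq:support}, duality and adjunction, the map in question is
$$\Hom(\one_Z,M)\too\Hom(\one_Z,M\otimes i_*\one)\,.$$
We must show that $\Hom(\one_Z,N)=0$. By Mayer--Vietoris we may assume that $S=\Spec(R)$ and that $Z$ is defined by an ideal $I=(f_1,\dots,f_r)$.

Consider first the universal case of one equation. Put $P:=\bbZ[x]$ and $P_n:=P/x^n$. Let $\cC_n$ be the bounded derived category of finitely generated $P_n$-modules. Restriction of scalars gives $P$-linear functors $\cC_n\to\cC_{n+1}$, and
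$$\colim_n\cC_n\simeq\perf_{\{x=0\}}(P)\,.$$
Indeed, all these categories are generated by $\bbZ$. The periodic resolutions show that, for $n\geq2$, the transition maps on $\mathrm{Ext}^d_{P_n}(\bbZ,\bbZ)$ are bijective for $d\leq1$ and zero for $d\geq2$. So the colimit of these groups is $\mathrm{Ext}^d_P(\bbZ,\bbZ)$.

Since $P_n$ is perfect over $P$, the category $\cC_{2n}\otimes_P\perf(P_n)$ embeds fully faithfully in the category of $(P_{2n}\otimes_PP_n)$-modules. We claim that its image contains the bimodule $\Gamma:=P_n$. Use Koszul resolutions to write $P_{2n}\otimes_PP_n=P_n[\eta]$ and $P_n\otimes_PP_n=P_n[\xi]$, with $\eta$ and $\xi$ exterior generators of degree one. Then $\eta$ acts on $P_n[\xi]$ as $x^n\xi=0$. So $\Gamma$ is a summand of the external product $P_n\otimes_PP_n$, which proves the claim.

Tensor product over $P_n$ gives a pairing $\mathrm{ev}:\perf(P_n)\otimes_P\cC_n\to\perf(P)$. The composite
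\begin{equation}\label{eq:trace}
\cC_n\xrightarrow{\ \Gamma\otimes\id\ }\cC_{2n}\otimes_P\perf(P_n)\otimes_P\cC_n\xrightarrow{\ \id\otimes\mathrm{ev}\ }\cC_{2n}
\end{equation}
is $\Gamma\otimes_{P_n}-$, that is, the transition functor.

Now extend scalars along the $r$ maps $P\to R$, $x\mapsto f_s$, and take the tensor product of the results over $R$. We obtain $R$-linear categories $\cC_n^R$ with colimit $\perf_Z(S)$, connective $R$-algebras $R_n$ with $\pi_0R_n=R/(f_1^n,\dots,f_r^n)$, and factorizations as in \eqref{eq:trace}. The map $R_n\to R_n\otimes_RR/I$ is surjective on $\pi_0$ with nilpotent kernel. By \eqref{eq:corep} and Lemma~\ref{lem:nil},
$$\Hom(\one,N\otimes U(R_n))=0\,.$$

Let $\varphi:U(\cC_{2n}^R)\to\Sigma^dN$ be any map. Then $(\varphi\otimes\id)\circ\Gamma:\one\to\Sigma^dN\otimes U(R_n)$ is null. By \eqref{eq:trace}, so is the restriction of $\varphi$ to $U(\cC^R_n)$. Hence the towers $\pi_*\Hom(U(\cC_n^R),N)$ are pro-zero, and $\Hom(\one_Z,N)=\lim_n\Hom(U(\cC_n^R),N)=0$.
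\end{proof}

\section{Proof of Theorems~\ref{thm:GM} and \ref{thm:hom}}
Let $\cA\in\dgcat(S)$ be smooth and proper. Its two inverse images to $S\times S$ are smooth and proper. By Proposition~\ref{prop:formal}, restriction to the diagonal is fully faithful on the two objects $p_1^\natural U(\cA)$ and $p_2^\natural U(\cA)$. Both restrict to $U(\cA)$, so they are isomorphic. This proves Theorem~\ref{thm:GM}.

We turn to Theorem~\ref{thm:hom}. The formula of item (i) follows from Proposition~\ref{prop:formal}, duality and \eqref{eq:corep}. The symmetric monoidal functors $i^*:\Mcr(S,Z)\to\Mot(Z)$ are natural in the pair. By the universal property of the Kan extension, they define symmetric monoidal functors $\Mcr(Z)\to\Mot(Z)$ which are natural in $Z$. These induce the equivalences $\End(\one)\simeq KH(Z)$, which are therefore multiplicative and natural.

For item (ii), note that $f_*\one$ is crystalline by Proposition~\ref{prop:cr}(iii). Lemma~\ref{lem:L}(i) then gives
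$$\Hom(\one,f^\natural LU(\cA))\simeq\Hom(\one,LU(\cA)\otimes f_*\one)\simeq\Hom(\one,U(\cA)\otimes f_*\one)\simeq KH(\cA|_X)\,.$$

For item (iii), put $W:=X\times_ZY$ and lift the projection $g':W\to X$ to a smooth map of pairs $(T,W)\to(X,X)$. By adjunction and base change,
$$\Hom(f_\natural\one,g_\natural\one)\simeq\Hom_{\Mot(X)}(\one,g'_\natural\one)\simeq KH(\perf_W(T))\,.$$
Since $T$ is regular, this is the fiber of $G(T)\to G(T\setminus W)$. By Quillen's localization theorem \cite{Qu}, the fiber is $G(W)$.

\section{Proof of Theorem~\ref{thm:KGL}}
By Corollary~\ref{cor:six} and the universal property of $\SH$ (\cite[Corollary~2.39]{Ro2}, \cite[\S7]{DG}), there are symmetric monoidal colimit preserving functors $\rho:\SH(Z)\to\bH(Z)$ which commute with $f^*$ and $f_\sharp$. They then commute with $f_!$, and with $f_*$ for projective $f$ \cite[Th\'eor\`eme~3.4]{Ay2}. They preserve compact objects, since they send the generators $f_\sharp\one$ to $\Mcr(Z)^\op$. So the right adjoint $\rho^R$ preserves colimits. Put $E_Z:=\rho^R(\one)$, a commutative algebra in $\SH(Z)$.

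By Theorem~\ref{thm:hom}(i), the presheaf of commutative ring spectra underlying $E_Z$ sends a smooth $Z$-scheme $X$ to $\End_{\Mcr(X)}(\one)\simeq KH(X)$. The Bott class is an isomorphism from $\one$ to the reduced motive of $\bP^1$, so it acts invertibly on $E_Z$. A Bott periodic motivic spectrum is determined by its underlying $KH$-module \cite[Proposition~3.2 and \S5]{Ho}. Hence $E_Z\simeq\KGL_Z$, naturally in $Z$. In particular, for any $f:X\to Z$ the canonical map $f^*E_Z\to E_X$ is invertible \cite[Proposition~3.8]{Ci}.

The functor $\rho$ thus factors through $\mathrm{Mod}_{\KGL_Z}(\SH(Z))$, compatibly with $f^*$ and $f_!$. The resulting functor is fully faithful if the canonical map $E_Z\otimes N\to\rho^R\rho(N)$ is invertible for all $N\in\SH(Z)$. The Tate twists of the objects $f_*\one$, with $f:X\to Z$ projective, generate $\SH(Z)$ \cite[Proposition~4.2.13]{CD}. Both sides commute with twists and colimits, so we may take $N=f_*\one$. The map is then the composite of the equivalences
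$$E_Z\otimes f_*\one\simeq f_*f^*E_Z\simeq f_*E_X\simeq\rho^R(f_*\one)\simeq\rho^R\rho(f_*\one)\,.$$

\section{Proof of Theorem~\ref{thm:families}}
(i) Apply $a_*$ to the sequence \eqref{eq:support} for $M=U(\cA)$, and use Lemma~\ref{lem:L}(ii). This gives the cofiber sequence in $\Mot(\Spec(k))$, hence for every $E$.

(ii) We argue by noetherian induction on a reduced closed subscheme $Z\neq\emptyset$ supporting $M$. For every closed $Y\subsetneq Z$, the motive $\one_Y\otimes M$ is crystalline and has zero fibers. It therefore vanishes by induction.

Choose an open $V\subset S$ such that $Z':=Z\cap V$ is smooth, affine and integral. By \eqref{eq:support}, it suffices to show that $M|_V=0$. By Proposition~\ref{prop:cr}(iv), it even suffices to show that $M':=M|_{Z'}$ is zero. We have $\one_Y\otimes M'=0$ for all closed $Y\subsetneq Z'$. Passing to the colimit over $Y$ in \eqref{eq:support} gives $M'\simeq\eta_*\eta^*M'$, where $\eta$ is the generic point of $Z'$. This is zero by hypothesis.

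(iii) Let $M$ be the cofiber of the morphism. It is dualizable, and it is crystalline by Theorem~\ref{thm:GM}. Since the unit is compact, $\id_M$ vanishes on a nonempty open subset of $S$. So the smallest closed subset $Z$ supporting $M$ is not all of $S$.

Suppose that $Z\neq\emptyset$. Replace $S$ by an open subset which meets $Z$ and in which $i:Z\to S$ is a smooth subscheme with trivial normal bundle of rank $c>0$. By minimality of $Z$, we still have $M\neq0$.

The crystalline motive $N:=M\otimes M^\vee$ is supported on $Z$. By Lemma~\ref{lem:L}(ii), the class $\id_M\in\pi_0\Hom(\one,N)$ is the direct image of a class in $\pi_0\Hom(\one,i_*\one\otimes N)$. The composite $i_*\one\to\one\to i_*\one$ of direct image and restriction is induced by the $S$-linear endofunctor $i^*i_*$ of $\perf(Z)$. The Postnikov filtration of $\cO_Z\otimes_{\cO_S}\cO_Z$ filters this endofunctor, with $d$-th graded piece a sum of $\binom{c}{d}$ copies of $\Sigma^d$. By additivity the composite is multiplication by $\sum_d(-1)^d\binom{c}{d}=0$.

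Hence $\id_M$ restricts to zero on $Z$, that is, $i^*M=0$. By Proposition~\ref{prop:cr}(iv) this forces $M=0$, a contradiction.

\begin{thebibliography}{99}
\bibitem{Ay} J.~Ayoub, \emph{Les six op\'erations de Grothendieck et le formalisme des cycles \'evanescents dans le monde motivique I}. Ast\'erisque 314 (2007).
\bibitem{Ay2} J.~Ayoub, \emph{Note sur les op\'erations de Grothendieck et la r\'ealisation de Betti}. J. Inst. Math. Jussieu 9 (2010).
\bibitem{BFN} D.~Ben-Zvi, J.~Francis and D.~Nadler, \emph{Integral transforms and Drinfeld centers in derived algebraic geometry}. J. Amer. Math. Soc. 23 (2010).
\bibitem{BRTV} A.~Blanc, M.~Robalo, B.~To\"en and G.~Vezzosi, \emph{Motivic realizations of singularity categories and vanishing cycles}. J. \'Ec. polytech. Math. 5 (2018).
\bibitem{Ci} D.-C.~Cisinski, \emph{Descente par \'eclatements en $K$-th\'eorie invariante par homotopie}. Ann. of Math. 177 (2013).
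\bibitem{CD} D.-C.~Cisinski and F.~D\'eglise, \emph{Triangulated categories of mixed motives}. Springer, 2019.
\bibitem{Co} A.~C\'ordova Fedeli, \emph{Topological Hochschild homology of adic rings}. Ph.D. thesis, University of Copenhagen, 2023.
\bibitem{DG} B.~Drew and M.~Gallauer, \emph{The universal six-functor formalism}. Ann. $K$-Theory 7 (2022).
\bibitem{Ef} A.~I.~Efimov, \emph{Rigidity of the category of localizing motives}. arXiv:2510.17010.
\bibitem{GR} D.~Gaitsgory and N.~Rozenblyum, \emph{Crystals and $D$-modules}. Pure Appl. Math. Q. 10 (2014).
\bibitem{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}. Publ. Math. IH\'ES 32 (1967).
\bibitem{Gr} A.~Grothendieck, \emph{Crystals and the de Rham cohomology of schemes}. In: Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968.
\bibitem{Ho} M.~Hoyois, \emph{Cdh descent in equivariant homotopy $K$-theory}. Doc. Math. 25 (2020).
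\bibitem{HSS} M.~Hoyois, S.~Scherotzke and N.~Sibilla, \emph{Higher traces, noncommutative motives, and the categorified Chern character}. Adv. Math. 309 (2017).
\bibitem{KS} M.~Kashiwara and P.~Schapira, \emph{Categories and sheaves}. Springer, 2006.
\bibitem{KW} D.~Kasprowski and C.~Winges, \emph{Algebraic $K$-theory of stable $\infty$-categories via binary complexes}. J. Topol. 12 (2019).
\bibitem{LT} M.~Land and G.~Tamme, \emph{On the $K$-theory of pullbacks}. Ann. of Math. 190 (2019).
\bibitem{HA} J.~Lurie, \emph{Higher algebra}. 2017.
\bibitem{Qu} D.~Quillen, \emph{Higher algebraic $K$-theory I}. Lecture Notes in Math. 341, Springer, 1973.
\bibitem{Ro} M.~Robalo, \emph{Th\'eorie homotopique motivique des espaces noncommutatifs}. Ph.D. thesis, Universit\'e Montpellier 2, 2014.
\bibitem{Ro2} M.~Robalo, \emph{$K$-theory and the bridge from motives to noncommutative motives}. Adv. Math. 269 (2015).
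\bibitem{Ta} G.~Tabuada, \emph{$\bA^1$-homotopy theory of noncommutative motives}. arXiv:1402.4432.
\bibitem{Ta2} G.~Tabuada, \emph{Voevodsky's mixed motives versus Kontsevich's noncommutative mixed motives}. Adv. Math. 264 (2014).
\bibitem{TV} G.~Tabuada and M.~Van den Bergh, \emph{The Gysin triangle via localization and $\bA^1$-homotopy invariance}. Trans. Amer. Math. Soc. 370 (2018).
\bibitem{Tan} T.~Tan, \emph{Comparison of motivic homotopy theories}. arXiv:2603.11753.
\bibitem{TT} R.~W.~Thomason and T.~Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}. The Grothendieck Festschrift III, Birkh\"auser, 1990.
\bibitem{We} C.~Weibel, \emph{Homotopy algebraic $K$-theory}. Contemp. Math. 83 (1989).
\end{thebibliography}

\end{document}
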